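# A Classification of the Equational Theories of Kripke-style S4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all ways to identify proofs in intuitionistic S4 with implication, conjunction and necessity. Exactly three equational theories contain βη-equivalence and are closed under substitution: βη-equivalence itself, the theory of an idempotent modality, and the trivial theory. Consequently, a cartesian closed category with a product-preserving comonad is equationally complete for S4 if and only if the comonad is not idempotent. Complete models include finite sets, streams and paths in topological spaces.

## 1 Introduction

Two proofs are usually considered equal when their terms are βη-equivalent. A strong justification for this choice is *maximality*: no further equation can be added without a collapse. Maximality also gives completeness theorems, because a model that avoids the collapse can satisfy no extra equation. In this paper, we settle the maximality problem for intuitionistic S4 with implication, conjunction and necessity.

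### 1.1 Maximality without Modalities

The situation for the simply typed λ-calculus is well understood. Friedman [8] showed that the set-theoretic model is complete for βη-equivalence. Statman [16] showed that any new equation, when imposed at all type instances, identifies all terms of the same type. Simpson [15] and Došen and Petrić [6] obtained the categorical form of this result: a cartesian closed category is complete exactly when it is not a preorder.

### 1.2 Maximality with Necessity

In S4, necessity is a comonad $(\Box,\varepsilon,\delta)$. In the presence of the η-rule, it preserves finite products [11, 12]. There are now two proofs of $\Box\Box A\to\Box A$, namely $\Box\varepsilon$ and $\varepsilon\Box$. Identifying them makes the comonad *idempotent* but does not identify all proofs, so Statman's theorem fails as stated. The problem is to find out what other equations are possible.

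Three earlier results are closest to ours.

- Došen [5, §5.10] and Došen and Petrić [7, §9] prove maximality for deductions built from $\Box$ alone. In that fragment, every new equation implies idempotency. The extension of their study to binary connectives is explicitly postponed in [7].
- Goubault-Larrecq and Goubault [9] interpret S4 proofs, with implication, in augmented simplicial sets and in topological spaces. They prove completeness for the simplicial semantics, using its geometry and logical relations. Their theorem does not cover the topological semantics.
- Clouston [3] proves that the meaning of a Fitch-style term does not depend on its typing derivation when the comonad is idempotent.

Implication makes the problem harder because a difference between two terms can lie below many functions and boxes. The classical technique for exposing such a difference is due to Böhm [2], and passes values from the surrounding context into the term. In S4, an arbitrary value cannot enter a box. Moreover, two terms may differ only in which box an elimination refers to. We therefore combine Böhm's technique with a way of marking a single box and observing which elimination crosses it.

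### 1.3 Contributions

In this paper, we

- prove a separation theorem, which reduces any two inequivalent S4 terms to $\Box\varepsilon$ and $\varepsilon\Box$, and reduces them to the two Booleans if they still differ after erasing the modality (Theorem 4.3);
- show that S4 has exactly three equational theories (Theorem 5.2);
- characterize the complete models as the non-idempotent ones (Theorem 5.3), and give a condition under which a single interpretation is faithful (Theorem 5.4);
- derive completeness for finite sets, streams and topological spaces, and a faithful translation of S4 into the simply typed λ-calculus (Section 5.4).

We do not treat disjunction or possibility.

## 2 Kripke-style S4

In this section, we fix the calculus, which is that of Pfenning and Wong [14] and Davies and Pfenning [4] with products.

### 2.1 Typing Rules

$$
\begin{aligned}
A,B &::= p\mid 1\mid A\times B\mid A\to B\mid \Box A\\
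s,t &::= x\mid c\mid \langle\rangle\mid\langle s,t\rangle\mid\pi_i\,t\mid \lambda x{:}A.\,t\mid t\,s\mid \mathsf{box}\,t\mid\mathsf{unbox}_n\,t
\end{aligned}
$$

Here $p$ ranges over atoms, one of which is called $o$, and $c$ ranges over typed constants. The number $n\geq0$ is a *level*.

Terms are typed in a stack $\vec\Gamma=\Gamma_0;\dots;\Gamma_d$ of contexts, in which all variables are distinct. We call $d$ the *depth* and the $d$ semicolons the *boundaries*. For $n\le d$, the stack $\vec\Gamma|n$ is obtained by deleting the top $n$ contexts. A variable is available only in the top context, while a constant is available in every stack. Functions and products have their usual rules, with $\lambda$ extending the top context. The modal rules are

$$
\frac{\vec\Gamma;\cdot\vdash t:A}{\vec\Gamma\vdash\mathsf{box}\,t:\Box A}
\qquad\qquad
\frac{\vec\Gamma|n\vdash t:\Box A}{\vec\Gamma\vdash\mathsf{unbox}_n\,t:A}
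$$

In the second rule, we say that the $\mathsf{unbox}$ *crosses* the top $n$ boundaries of $\vec\Gamma$.

A term is *closed* if it is typed in the stack consisting of one empty context. It is *pure* if it has no constants. Our results concern pure terms, and constants are only a tool in Section 4. The *shape* of a term is obtained by forgetting its levels.

### 2.2 Substitutions

We use the unified substitutions of Hu and Pientka [10, §3]. A substitution $\sigma:\vec\Gamma\Rightarrow\vec\Delta$ assigns a term to each variable of $\vec\Delta$ and a natural number, its *offset*, to each boundary of $\vec\Delta$. We write $L(\sigma,n)$ for the sum of the top $n$ offsets, and $\sigma|n$ for the restriction of $\sigma$ to $\vec\Delta|n$.

The offsets must sum to at most the depth of $\vec\Gamma$. A variable in the top context of $\vec\Delta|n$ must receive a term of its type in $\vec\Gamma|L(\sigma,n)$. Thus $\sigma|n:\vec\Gamma|L(\sigma,n)\Rightarrow\vec\Delta|n$.

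We write $(\sigma,s/x)$ for extension by a term, and $\sigma;n$ for extension by an empty context at offset $n$. The identity $\mathsf{id}$ has all offsets equal to $1$. The empty substitution $\emptyset$ goes from any stack to the single empty context. Substitution acts as usual on the non-modal syntax, fixes constants, and satisfies

$$
(\mathsf{box}\,t)[\sigma]=\mathsf{box}\,(t[\sigma;1]),\qquad
(\mathsf{unbox}_n\,t)[\sigma]=\mathsf{unbox}_{L(\sigma,n)}\,(t[\sigma|n]).
$$

We need the following facts from [10, §3], whose proofs are unaffected by products and constants. Substitution preserves typing, and substitutions have a composition with unit $\mathsf{id}$ such that

$$
t[\sigma\circ\rho]=t[\sigma][\rho],\qquad (\sigma;n)\circ\rho=(\sigma\circ(\rho|n));L(\rho,n).
$$

A closed term $t$ satisfies $t[\emptyset]=t$. It can therefore be used in every stack, and every substitution fixes it.

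### 2.3 Term Equivalence

The relation $\approx$ is the least congruence on typed terms that contains the βη-rules for products and the following rules:

$$
\begin{aligned}
(\lambda x.\,t)\,s&\approx t[\mathsf{id},s/x] & t&\approx\lambda x.\,t\,x\\
\mathsf{unbox}_n\,(\mathsf{box}\,t)&\approx t[\mathsf{id};n] & t&\approx\mathsf{box}\,(\mathsf{unbox}_1\,t)
\end{aligned}
$$

We use the following closed terms, at any type instance:

$$
\begin{aligned}
\mathsf{tt}&=\lambda x\,y.\,x,\qquad \mathsf{ff}=\lambda x\,y.\,y &&:\ \mathsf{Bool}=o\to o\to o\\
d_0&=\lambda z.\,\mathsf{box}\,(\mathsf{unbox}_0\,(\mathsf{unbox}_1\,z)) &&:\ \Box\Box o\to\Box o\\
d_1&=\lambda z.\,\mathsf{box}\,(\mathsf{unbox}_1\,(\mathsf{unbox}_0\,z)) &&:\ \Box\Box o\to\Box o\\
\mathsf{dup}&=\lambda z.\,\mathsf{box}\,(\mathsf{box}\,(\mathsf{unbox}_2\,z)) &&:\ \Box o\to\Box\Box o
\end{aligned}
$$

The β-rules and the η-rule for $\Box$ give

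$$
\mathsf{unbox}_j\,(\mathsf{unbox}_i\,(\mathsf{dup}\,t))\approx\mathsf{unbox}_{i+j}\,t,\qquad \mathsf{unbox}_0\,(\mathsf{dup}\,t)\approx t. \tag{1}
$$

### 2.4 Spines and Normal Forms

A *prefix* $e$ is a list whose entries are types or the symbol $\Box$. The type $e\cdot A$ is formed by reading each type entry $B$ as "$B\to$" and each $\Box$ as itself. A type is *product-free* if it contains neither $1$ nor $\times$. Such a type is uniquely of the form $e\cdot p$.

After choosing a variable for each type entry, a prefix extends a stack: a type entry adds its variable, and a $\Box$ adds a boundary. We write $\Lambda e.\,b$ for the term that binds these variables by $\lambda$ and these boundaries by $\mathsf{box}$.

An *$e$-spine* $u$ gives a term for each type entry of $e$ and a level for each $\Box$. We write $t@u$ for the result of applying and unboxing $t$ according to $u$, from left to right. Similarly, $\sigma+u$ extends $\sigma$ from left to right, by $s/x$ for a term $s$ and by ${;}\,n$ for a level $n$.

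**Lemma 2.1.** For well-typed expressions, the following hold.

1. $(\Lambda e.\,b)[\sigma]@u\approx b[\sigma+u]$.
2. $(x@u)[\sigma]=\sigma(x)@u[\sigma]$, where the spine $u[\sigma]$ is obtained as follows. Each level is replaced by the sum of the offsets of $\sigma$ at the boundaries that it crosses. Each term $a$ is replaced by $a[\sigma|\ell]$, where $\ell$ is the sum of the levels after $a$.

*Proof.* The first claim is by induction on $e$, using

$$
(\lambda x.\,b)[\sigma]\,s\approx b[\sigma,s/x],\qquad
\mathsf{unbox}_n\,((\mathsf{box}\,b)[\sigma])\approx b[\sigma;1][\mathsf{id};n]=b[\sigma;n].
$$

The second unfolds the definition of substitution along $u$. ∎

A *long normal form* of type $e\cdot p$ is a term $\Lambda e.\,x@u$ in which every term of $u$ is a long normal form. Normalization for calculi of this kind is known [10, 17]. We include a short argument that covers products.

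**Lemma 2.2.** Every closed pure term of product-free type is equivalent to a long normal form.

*Proof.* Translate $\Box A$ to $1\to A$, $\mathsf{box}\,t$ to $\lambda\_.\,t$, and $\mathsf{unbox}_n\,t$ to $t\,\langle\rangle$. The translation ignores levels, so each β-step becomes a β-step of the simply typed λ-calculus with products. Hence β-reduction terminates.

A pure β-normal term is either an introduction or a variable followed by eliminations. By induction, the types of its subterms are subformulas of its own type or of the types in its stack. Thus no products occur in our case. We finish by η-expanding, by induction on the term and, for a variable with its eliminations, on the type. ∎

### 2.5 Equational Theories

**Definition 2.3.** A *theory* is a congruence $\sim$ on pure terms of the same type in the same stack. It must contain $\approx$ and be closed under substitutions of terms and under substitution of types for atoms.

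Both $\approx$ and the total relation are theories. A third theory comes from *erasure*, which deletes $\Box$, $\mathsf{box}$ and $\mathsf{unbox}$. We write $s\simeq t$ if the erasures of $s$ and $t$ are βη-equal in the simply typed λ-calculus. This is a theory because erasure turns substitutions into ordinary substitutions and the two modal rules into identities. Terms of the same shape are related by $\simeq$. In particular, $d_0\simeq d_1$, whereas $\mathsf{tt}\not\simeq\mathsf{ff}$.

**Lemma 2.4.** Let $\sim$ be a theory.

1. If a stack is generated from the empty context by $e$, then $s\sim t$ in that stack if and only if $\Lambda e.\,s\sim\Lambda e.\,t$.
2. For every type $A$ there are finitely many closed pure terms $P_i:A\to A_i$, independent of $\sim$, such that the $A_i$ are product-free and $s\sim t$ holds if and only if $P_i\,s\sim P_i\,t$ for all $i$.

*Proof.* For the first claim, Lemma 2.1 recovers $s$ from $\Lambda e.\,s$ using the spine that consists of the variables of $e$ and levels $1$.

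For the second, the η-rules give $\Box1\cong1$ and $\Box(A\times B)\cong\Box A\times\Box B$. The latter isomorphism is given by

$$
z\mapsto\langle\mathsf{box}\,(\pi_1(\mathsf{unbox}_1 z)),\mathsf{box}\,(\pi_2(\mathsf{unbox}_1 z))\rangle,
\qquad
\langle a,b\rangle\mapsto\mathsf{box}\,\langle\mathsf{unbox}_1 a,\mathsf{unbox}_1 b\rangle .
$$

Together with the usual isomorphisms for $\to$ and $\times$, these make $A$ isomorphic to a finite product of product-free types. Take its projections. ∎

## 3 Categorical Models

A *model* is a cartesian closed category $\mathcal C$ with a comonad $(\Box,\varepsilon,\delta)$ such that $\Box$ preserves finite products. It is *idempotent* if $\Box\varepsilon=\varepsilon\Box$, or equivalently if $\delta$ is invertible. A *valuation* assigns objects to atoms, and hence to all types, and assigns global elements to constants.

In this section, we prove soundness for all models. The semantics of [3] assumes a left adjoint to $\Box$, which we do not. Instead, we read a stack as a nest of implications and boxes. This reading appears at the level of provability in [3], and a related enriched semantics is given in [13].

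### 3.1 Interpreting Stacks and Terms

We identify types with their interpretations. Each stack determines a functor $\mathcal C\to\mathbf{Set}$ that preserves finite products:

$$
H_{\cdot}(X)=\mathcal C(1,X),\qquad H_{\vec\Gamma,x:A}(X)=H_{\vec\Gamma}(X^A),\qquad H_{\vec\Gamma;\cdot}(X)=H_{\vec\Gamma}(\Box X).
$$

For any functor $H$ that preserves finite products, evaluation induces a map $\mathsf{app}:H(X^A)\times H(A)\to H(X)$. Each global element $a:1\to X$ also induces an element $\ulcorner a\urcorner\in H(X)$. Natural transformations between such functors commute with both operations.

The constant maps $X\to X^A$ give a transformation $\mathsf{wk}:H\Rightarrow H((-)^A)$. The name of the identity gives an element $\mathsf{var}\in H(A^A)$. We also write $\mathsf{wk}$ for iterated weakenings.

**Lemma 3.1.** Let $H$ and $K$ preserve finite products, let $\theta:H\Rightarrow K$, and let $a\in K(A)$. There is exactly one $\theta':H((-)^A)\Rightarrow K$ with $\theta'\circ\mathsf{wk}=\theta$ and $\theta'(\mathsf{var})=a$. It is given by $\theta'(f)=\mathsf{app}(\theta f,a)$.

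*Proof.* The η-law of $\mathcal C$ gives $f=\mathsf{app}(\mathsf{wk}\,f,\mathsf{var})$, which forces the formula. The two required equations follow by evaluating a constant map and the identity, respectively. ∎

To interpret levels, we define $\kappa^n:H_{\vec\Gamma|n}\Box\Rightarrow H_{\vec\Gamma}$ as follows, omitting subscripts that are determined by the types:

$$
\kappa^0=H\varepsilon,\qquad \kappa^{n+1}=\mathsf{wk}\circ\kappa^n\Box\circ H\delta .
$$

Here $\mathsf{wk}$ adds the variables of the top context.

**Lemma 3.2.** We have $\kappa^1=\mathsf{wk}$ and $\kappa^{m+n}=\kappa^m\circ\kappa^n\Box\circ H\delta$.

*Proof.* The first equation follows from $\varepsilon\Box\circ\delta=\mathrm{id}$. We prove the second by induction on $m$.

- *Case* $0$. By naturality, the right side is $\kappa^n\circ H(\Box\varepsilon\circ\delta)=\kappa^n$.
- *Case* $m+1$. We compute

$$
\begin{aligned}
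\kappa^{m+1+n}
&=\mathsf{wk}\circ\kappa^m\Box\circ\kappa^n\Box\Box\circ H(\delta\Box\circ\delta)&&\text{(by IH)}\\
&=\mathsf{wk}\circ\kappa^m\Box\circ\kappa^n\Box\Box\circ H(\Box\delta\circ\delta)&&\text{(by coassociativity)}\\
&=\kappa^{m+1}\circ\kappa^n\Box\circ H\delta&&\text{(by naturality).}
\end{aligned}
$$

∎

A term $\vec\Gamma\vdash t:A$ denotes an element $[\![t]\!]\in H_{\vec\Gamma}(A)$. A variable denotes $\mathsf{var}$, weakened by the later variables. A constant with value $a$ denotes $\ulcorner a\urcorner$. Products are interpreted through the preservation of products. The other clauses are

$$
[\![\lambda x.\,t]\!]=[\![t]\!],\qquad
[\![t\,s]\!]=\mathsf{app}([\![t]\!],[\![s]\!]),\qquad
[\![\mathsf{box}\,t]\!]=[\![t]\!],\qquad
[\![\mathsf{unbox}_n\,t]\!]=\kappa^n[\![t]\!].
$$

A closed term thus denotes a global element. Unfolding the clauses shows that $d_0$, $d_1$ and $\mathsf{dup}$ denote the names of $\Box\varepsilon$, $\varepsilon\Box$ and $\delta$.

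### 3.2 Soundness

A substitution $\sigma:\vec\Gamma\Rightarrow\vec\Delta$ determines a transformation $\sigma^*:H_{\vec\Delta}\Rightarrow H_{\vec\Gamma}$. If $\vec\Delta$ has depth $0$, we start from $\ulcorner-\urcorner$. Otherwise, we start from $\kappa^{L(\sigma,1)}\circ(\sigma|1)^*\Box$. In both cases, we use Lemma 3.1 to extend this transformation so that each variable $x$ of the top context goes to $[\![\sigma(x)]\!]$. By uniqueness and $\kappa^1=\mathsf{wk}$, the transformation $\mathsf{id}^*$ is the identity.

**Lemma 3.3.** $\sigma^*\circ\kappa^n=\kappa^{L(\sigma,n)}\circ(\sigma|n)^*\Box$.

*Proof.* We do induction on $n$. The case $0$ is naturality. For $n+1$, put $m=L(\sigma,1)$ and $\rho=\sigma|1$. Then

$$
\begin{aligned}
\sigma^*\circ\kappa^{n+1}
&=\kappa^m\circ(\rho^*\circ\kappa^n)\Box\circ H\delta&&\text{(by definition)}\\
&=\kappa^m\circ\kappa^{L(\rho,n)}\Box\circ H\delta\circ(\rho|n)^*\Box&&\text{(by IH and naturality)}\\
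&=\kappa^{m+L(\rho,n)}\circ(\rho|n)^*\Box&&\text{(by Lemma 3.2).}
\end{aligned}
$$

∎

**Lemma 3.4.** $[\![t[\sigma]]\!]=\sigma^*[\![t]\!]$.

*Proof.* We do induction on $t$, first for substitutions consisting of variables and then in general. The $\mathsf{unbox}$ case is Lemma 3.3, and the $\mathsf{box}$ case follows from $(\sigma;1)^*=\sigma^*\Box$. Variables, constants, applications and products are immediate.

For $\lambda x{:}A.\,t$, we need $(\sigma,x/x)^*=\sigma^*((-)^A)$. By Lemma 3.1, it suffices to show that $\sigma$, regarded as a substitution out of the stack weakened by $x$, denotes $\mathsf{wk}\circ\sigma^*$. The transformations $\kappa^m$ commute with weakening of the top context, by definition for $m>0$ and by naturality for $m=0$. By induction on $\sigma$, it therefore suffices that each weakened term $s$ of $\sigma$ denotes $\mathsf{wk}[\![s]\!]$.

For variables, this holds by definition, which completes the first round. Weakening is itself a substitution consisting of variables and denotes $\mathsf{wk}$. The first round thus gives the required property for every $s$, which completes the second. ∎

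**Theorem 3.5 (Soundness).** If $s\approx t$, then $[\![s]\!]=[\![t]\!]$. Moreover, the set $\mathrm{Th}(\mathcal C)$ of pure equations valid in $\mathcal C$ under all valuations is a theory.

*Proof.* The two displayed β-rules follow from Lemma 3.4, because $(\mathsf{id},s/x)^*f=\mathsf{app}(f,[\![s]\!])$ and $(\mathsf{id};n)^*=\kappa^n$. The two η-rules follow from $f=\mathsf{app}(\mathsf{wk}\,f,\mathsf{var})$ and $\kappa^1=\mathsf{wk}$. The product rules follow from preservation of products.

The relation $\mathrm{Th}(\mathcal C)$ is a congruence because the interpretation is compositional. It is closed under substitutions by Lemma 3.4. Substituting types for atoms amounts to changing the valuation. ∎

**Example 3.6.** A monoid $M$ gives a model on sets, with $\Box X=X^M$, $\varepsilon f=f(1)$ and $\delta f\,m\,n=f(mn)$. The maps $\Box\varepsilon$ and $\varepsilon\Box$ send $F$ to $m\mapsto F\,m\,1$ and $n\mapsto F\,1\,n$, respectively. They differ when $M$ and $X$ both have at least two elements. Hence $d_0\not\approx d_1$.

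## 4 Separating Normal Forms

In this section, we construct a context that distinguishes two given normal forms. The context follows one path through both terms. A variable may occur several times on this path and need a different behavior each time, so we replace every atom by a type with one slot per step. Each slot has a box type, which allows its contents to pass through other boxes.

### 4.1 Registers and Constants

Let $R=\Box X$. A *register of size $N+1$* for $R$ is a type $O$ with closed terms $\mathsf{in}$ and $\mathsf{out}_0,\dots,\mathsf{out}_N$ such that

$$
\mathsf{out}_q\,(\mathsf{in}\ r_0\cdots r_N)\approx r_q \tag{2}
$$

for all terms $r_i:R$ in any stack. Pure registers always exist. Take $O=\Box((X\to\dots\to X\to X)\to X)$, where the inner function has $N+1$ arguments, and put

$$
\begin{aligned}
\mathsf{in}&=\lambda r_0\cdots r_N.\,\mathsf{box}\,(\lambda k.\,k\,(\mathsf{unbox}_1r_0)\cdots(\mathsf{unbox}_1r_N)),\\
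\mathsf{out}_q&=\lambda g.\,\mathsf{box}\,((\mathsf{unbox}_1g)\,(\lambda x_0\cdots x_N.\,x_q)).
\end{aligned}
$$

We also allow *formal registers*. Here $O$ is a fresh atom, $\mathsf{in}$ and $\mathsf{out}_q$ are fresh constants, and (2) is added to the axioms of $\approx$. The construction below applies to both kinds. We write $A^O$ and $t^O$ for the result of replacing every atom by $O$.

We shall use one further constant $c:\Box\Box o$, which we remove at the end as follows. Add a fresh variable $z:\Box\Box\Box o$ to the bottom context. Let $t^z$ be obtained by replacing each occurrence of $c$ by $\mathsf{unbox}_d\,z$, where $d$ is the depth of the stack in which that occurrence is typed. This preserves typing.

**Lemma 4.1.** If $s\approx t$, then $s^z\approx t^z$.

*Proof.* Call $\sigma:\vec\Gamma\Rightarrow\vec\Delta$ *aligned* if its offsets sum to the depth of $\vec\Gamma$. Alignment is preserved by truncation and by passing under a binder. For aligned $\sigma$, define $\sigma^z$ by translating its terms and adding $z/z$ at the bottom.

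Induction on $t$ gives $(t[\sigma])^z=t^z[\sigma^z]$. In the case $t=c$, let $d$ be the depth of $\vec\Delta$. The right side is then $\mathsf{unbox}_{L(\sigma,d)}\,z$, and $L(\sigma,d)$ is the depth of $\vec\Gamma$, as required.

The substitutions in the β-rules are aligned. Thus every axiom, including (2), translates to an instance of itself. ∎

### 4.2 A Path to a Difference

Fix distinct closed pure long normal forms $s$ and $t$ of the same type. Starting with $a_0=s$ and $a'_0=t$, we choose subterms of a common type $B_q=e_q\cdot p_q$:

$$
a_q=\Lambda e_q.\,x_q@u_q,\qquad a'_q=\Lambda e_q.\,x'_q@u'_q\qquad(0\le q\le N).
$$

Corresponding binders receive the same name, and otherwise all names are distinct. There are two cases.

- *Case I: $s$ and $t$ have different shapes.* We maintain that $a_q$ and $a'_q$ have different shapes. If $x_q\ne x'_q$, we stop and set $N=q$. Otherwise, the two spines have terms of different shapes at some common position $i_q$. These terms are $a_{q+1}$ and $a'_{q+1}$.
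- *Case II: $s$ and $t$ have the same shape.* We maintain that $a_q$ and $a'_q$ are distinct, have the same shape, and are typed in the same stack. In particular, $x_q=x'_q$. If the lists of levels in $u_q$ and $u'_q$ differ, we stop and set $N=q$. Otherwise, the spines have distinct terms at some common position $i_q$. These terms are $a_{q+1}$ and $a'_{q+1}$. Their stacks agree because the levels agree.

The process stops because the terms get smaller. Let $\vec\Gamma_q$ be the stack in which $x_q@u_q$ is typed. For $q<N$, let $\ell_q$ be the sum of the levels after position $i_q$ in $u_q$. Then $\vec\Gamma_{q+1}$ is $\vec\Gamma_q|\ell_q$ extended by $e_{q+1}$.

In Case II, we also mark one boundary. Let $n_1,\dots,n_k$ and $n'_1,\dots,n'_k$ be the levels in $u_N$ and $u'_N$. Both lists sum to the number of boundaries above $x_N$ in $\vec\Gamma_N$. Number these boundaries upwards, starting from $1$.

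Let $j$ be least with $n_j\ne n'_j$. By exchanging $s$ and $t$ if necessary, assume $n_j>n'_j$. We *mark* the boundary numbered $n_1+\dots+n_j$. It has two properties.

- **(M1)** It is crossed by the $j$th $\mathsf{unbox}$ of $u_N$, and by a later $\mathsf{unbox}$ of $u'_N$.
- **(M2)** It was created by a particular $\Box$ entry of some $e_\mu$, which we also call marked. For $\mu\le q<N$, it is not among the top $\ell_q$ boundaries of $\vec\Gamma_q$, since it survives in $\vec\Gamma_N$.

In Case I, nothing is marked.

### 4.3 Selectors

In Case I, let $R$ be any box type, and fix two closed terms $r^+,r^-:R$. In Case II, let $R=\Box o$ and $r^-=d_1\,c$. Fix a register $O$ of size $N+1$ for $R$.

For $q=N,N-1,\dots,0$, we define a term $b_q$, a closed *selector* $S_y$ for each variable $y$ bound by $e_q$, and a closed term $\mathsf{run}_q:B_q^O\to R$.

**The terms $b_q$.** Write the type of $x_q$ as $f_q\cdot p_q$. The term $b_q$ has type $R$ in the stack generated by $f_q^O$. For $q<N$, let $v$ be the variable for position $i_q$ of $f_q$, and let $h$ be the number of $\Box$ entries after that position. Put

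$$
b_q=\mathsf{box}\,(\mathsf{unbox}_{h+1}\,(\mathsf{run}_{q+1}\,v)).
$$

For the last step, put

$$
b_N=r^+\ \ \text{in Case I},\qquad
b_N=\mathsf{box}\,(\mathsf{unbox}_{k-j+1}\,(\mathsf{unbox}_j\,c))\ \ \text{in Case II}.
$$

**The selectors.** If $y$ has type $f\cdot p$, put

$$
S_y=\Lambda f^O.\ \mathsf{in}\ b^y_0\cdots b^y_N,
\qquad
b^y_i=\begin{cases}b_i&\text{if }y=x_i,\\ r^-&\text{otherwise.}\end{cases}
$$

A variable bound by $e_q$ can equal $x_i$ only when $i\ge q$. Thus this definition uses only terms already constructed.

**The terms $\mathsf{run}_q$.** Let $w_q$ be the $e_q^O$-spine with $S_y$ at the entry for each variable $y$. It has level $1$ at the marked entry, if that entry belongs to $e_q$, and level $0$ at every other $\Box$. Put

$$
\mathsf{run}_q=
\begin{cases}
\lambda g.\,\mathsf{box}\,(\mathsf{unbox}_0\,(\mathsf{out}_q\,(g@w_q)))&\text{in Case II with }q=\mu,\\
\lambda g.\,\mathsf{out}_q\,(g@w_q)&\text{otherwise.}
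\end{cases}
$$

The extra $\mathsf{box}$ in $\mathsf{run}_\mu$ supplies the boundary crossed by the level $1$ in $w_\mu$.

### 4.4 Evaluating the Context

**Lemma 4.2.** In Case I, $\mathsf{run}_0\,s^O\approx r^+$ and $\mathsf{run}_0\,t^O\approx r^-$. In Case II, $\mathsf{run}_0\,s^O\approx d_0\,c$ and $\mathsf{run}_0\,t^O\approx d_1\,c$.

*Proof.* We omit the superscript $O$ and first consider $s$. Let $\sigma_q$ be the substitution for $\vec\Gamma_q$ that sends each variable $y$ to $S_y$. It has offset $1$ at the marked boundary, if present, and offset $0$ at all other boundaries. Its source is the stack $\cdot\,;\cdot$ when the marked boundary is present, and the single empty context otherwise.

By (M2) and the construction of the path, we have $\sigma_0=\emptyset+w_0$ and

$$
L(\sigma_q,\ell_q)=0,\qquad \sigma_{q+1}=(\sigma_q|\ell_q)+w_{q+1}\qquad(q<N). \tag{3}
$$

Define $r_q=\mathsf{out}_q\,((x_q@u_q)[\sigma_q])$. Let $\widehat r_q$ be $\mathsf{box}\,(\mathsf{unbox}_0\,r_q)$ in Case II with $q=\mu$, and $r_q$ otherwise. Lemma 2.1(1) and (3) give

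$$
\mathsf{run}_0\,s\approx\widehat r_0,\qquad
\mathsf{run}_{q+1}\,(a_{q+1}[\sigma_q|\ell_q])\approx\widehat r_{q+1}. \tag{4}
$$

Lemma 2.1 and the register equation (2) give

$$
r_q=\mathsf{out}_q\,(S_{x_q}@u_q[\sigma_q])\approx b_q[\emptyset+u_q[\sigma_q]]. \tag{5}
$$

For $q<N$, position $i_q$ of the spine $u_q[\sigma_q]$ holds $a_{q+1}[\sigma_q|\ell_q]$, and the later levels sum to $L(\sigma_q,\ell_q)$. Therefore

$$
\begin{aligned}
r_q&\approx\mathsf{box}\,\big(\mathsf{unbox}_{1+L(\sigma_q,\ell_q)}\,(\mathsf{run}_{q+1}\,(a_{q+1}[\sigma_q|\ell_q]))\big)&&\text{(by (5))}\\
&\approx\mathsf{run}_{q+1}\,(a_{q+1}[\sigma_q|\ell_q])&&\text{(by (3) and η)}\\
&\approx\widehat r_{q+1}&&\text{(by (4)).}
\end{aligned}
$$

It follows that $\mathsf{run}_0\,s$ is equivalent to $r_N$ in Case I, and to $\mathsf{box}\,(\mathsf{unbox}_0\,r_N)$ in Case II.

The same calculation applies to $t$ with the same selectors, because $x'_q=x_q$ for $q<N$ and both paths use position $i_q$. In Case I, the stacks along the two paths may differ, but all offsets are $0$, so (3) holds for both. In Case II, the stacks and the marked boundary coincide. Write $r'_N$ for the final term obtained from $t$.

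- *Case I.* By (5), $r_N\approx r^+$. Since $x'_N\ne x_N$, slot $N$ of $S_{x'_N}$ contains $r^-$. Hence $r'_N\approx r^-$.
- *Case II.* Let $m$ be the sum of the first $j$ levels of $u_N[\sigma_N]$, and let $m'$ be the sum of the remaining levels. By (5) and β,

$$
\begin{aligned}
r_N&\approx\mathsf{box}\,(\mathsf{unbox}_{1+m'}\,(\mathsf{unbox}_m\,c)),\\
\mathsf{box}\,(\mathsf{unbox}_0\,r_N)&\approx\mathsf{box}\,(\mathsf{unbox}_{m'}\,(\mathsf{unbox}_m\,c)).
\end{aligned}
$$

Only the marked boundary has a nonzero offset. By (M1), we have $(m,m')=(1,0)$ for $s$, while the corresponding pair for $t$ is $(0,1)$. The results are $d_0\,c$ and $d_1\,c$. ∎

### 4.5 Separation Theorem

**Theorem 4.3 (Separation).** Let $s$ and $t$ be closed pure terms of type $A$.

1. If $s\not\simeq t$, there are a type $O$ and a closed pure term $C$ such that $C\,s^O\approx\mathsf{tt}$ and $C\,t^O\approx\mathsf{ff}$.
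2. If $s\not\approx t$, there is an $N$ with the following property. For every register $O$ of size $N+1$ for $\Box o$, pure or formal, there is a closed term $C$ such that $C\,s^O$ and $C\,t^O$ are equivalent to $d_0$ and $d_1$, in some order. The only constants in $C$ are those of the register.

*Proof.* By Lemma 2.4(2), some $P_i$ preserves the assumed inequivalence, and we can precompose $C$ with $P_i^O$. By Lemma 2.2, we may therefore assume that $s$ and $t$ are distinct long normal forms.

For the first claim, their shapes differ, so we are in Case I. Take $R=\Box\mathsf{Bool}$, $r^+=\mathsf{box}\,\mathsf{tt}$, $r^-=\mathsf{box}\,\mathsf{ff}$ and a pure register. By Lemma 4.2, $C=\lambda g.\,\mathsf{unbox}_0\,(\mathsf{run}_0\,g)$ works.

For the second claim, take $R=\Box o$. In Case I, choose $r^+=d_0\,c$ and $r^-=d_1\,c$. In either case, Lemmas 4.2 and 4.1 give

$$
\mathsf{run}_0^z\,s^O\approx d_0\,(\mathsf{unbox}_0\,z),\qquad
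\mathsf{run}_0^z\,t^O\approx d_1\,(\mathsf{unbox}_0\,z).
$$

Put $C=\lambda g.\,\lambda y.\,(\lambda z.\,\mathsf{run}_0^z\,g)\,(\mathsf{dup}\,y)$. The claim follows from (1) and η. ∎

**Corollary 4.4.** Closed pure long normal forms $s$ and $t$ with $s\simeq t$ have the same shape.

*Proof.* Otherwise, the construction for Case I would give $\mathsf{tt}\simeq\mathsf{ff}$. ∎

## 5 Classification and Completeness

The separation theorem shows that every proper extension of $\approx$ identifies $d_0$ and $d_1$. In this section, we determine the consequences of that equation and derive our main results.

### 5.1 Forgetting Levels

The next lemma is a syntactic counterpart of Clouston's coherence theorem [3, §4]. We prove it directly for an arbitrary theory.

**Lemma 5.1.** Let $\sim$ be a theory with $d_0\sim d_1$. Then pure terms of the same shape in the same stack are related by $\sim$.

*Proof.* For a term $g:\Box\Box B$, put $h=\mathsf{box}\,(\mathsf{dup}\,(\mathsf{unbox}_1\,g))$. By (1), β and η,

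$$
d_0\,h\approx g,\qquad d_1\,h\approx\mathsf{dup}\,(\mathsf{unbox}_0\,g).
$$

Thus $g\sim\mathsf{dup}\,(\mathsf{unbox}_0\,g)$. Applying (1) again gives

$$
\mathsf{unbox}_j\,(\mathsf{unbox}_i\,g)\sim\mathsf{unbox}_{i+j}\,(\mathsf{unbox}_0\,g). \tag{6}
$$

We now do induction on the common shape, for all stacks at once. The types of corresponding subterms agree, since levels do not affect types. Every case follows from IH and congruence except that of $\mathsf{unbox}_m\,a$ and $\mathsf{unbox}_{m+k}\,a'$ with $k>0$.

Let $\vec\Delta$ be the stack in which $a'$ is typed. The term $a$ has the same free variables as $a'$, so it is typable in $\vec\Delta$ followed by $k$ empty contexts. Hence both

$$
g=\mathsf{box}^k\,a\qquad\text{and}\qquad a_0=a[\mathsf{id};0;\dots;0]
$$

are typed in $\vec\Delta$, where the substitution has $k$ zero offsets. The term $a_0$ has the same shape as $a'$. Therefore

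$$
\begin{aligned}
\mathsf{unbox}_m\,a
&\approx\mathsf{unbox}_m\,((\mathsf{unbox}_1)^k\,g)&&\text{(by Lemma 2.1)}\\
&\sim\mathsf{unbox}_{m+k}\,((\mathsf{unbox}_0)^k\,g)&&\text{(by (6), $k$ times)}\\
&\approx\mathsf{unbox}_{m+k}\,a_0&&\text{(by Lemma 2.1)}\\
&\sim\mathsf{unbox}_{m+k}\,a'&&\text{(by IH).}
\end{aligned}
$$

∎

### 5.2 The Three Theories

**Theorem 5.2 (Classification).** There are exactly three theories: $\approx$, the erasure theory $\simeq$, and the total relation. The erasure theory is generated by $d_0=d_1$, and the total relation is generated by $\mathsf{tt}=\mathsf{ff}$.

*Proof.* The three theories are distinct, because $d_0\simeq d_1$, $d_0\not\approx d_1$ by Example 3.6, and $\mathsf{tt}\not\simeq\mathsf{ff}$.

Let $\sim$ be a theory. By Lemma 2.4(1), we need only consider closed terms.

- *Case: $s\sim t$ for some $s\not\simeq t$.* Theorem 4.3(1) gives $\mathsf{tt}\sim\mathsf{ff}$. Instantiating $o$ by the type of any two terms $a$ and $b$, we obtain $a\approx\mathsf{tt}\,a\,b\sim\mathsf{ff}\,a\,b\approx b$. Hence $\sim$ is total.
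- *Case: $\sim$ is contained in $\simeq$ and differs from $\approx$.* Theorem 4.3(2), with a pure register, gives $d_0\sim d_1$. Suppose that $s\simeq t$. For each $P_i$ of Lemma 2.4(2), the long normal forms of $P_i\,s$ and $P_i\,t$ have the same shape by Corollary 4.4. They are related by $\sim$ by Lemma 5.1. Hence $s\sim t$, and $\sim$ equals $\simeq$.

The only remaining possibility is that $\sim$ equals $\approx$. The statements about generators follow. ∎

### 5.3 Complete Models

A model $\mathcal C$ is *complete* if $\mathrm{Th}(\mathcal C)$ equals $\approx$. A valuation is *faithful* if pure terms with equal denotations under it are always related by $\approx$.

**Theorem 5.3 (Completeness).** A model is complete if and only if it is not idempotent. The theory of an idempotent model is total if the model is a preorder, and is $\simeq$ otherwise.

*Proof.* By Theorem 3.5, $\mathrm{Th}(\mathcal C)$ is a theory. It contains $d_0=d_1$ exactly when $\Box\varepsilon=\varepsilon\Box$. It contains $\mathsf{tt}=\mathsf{ff}$ exactly when the two projections $Z\times Z\to Z$ agree for every $Z$, that is, when $\mathcal C$ is a preorder. Apply Theorem 5.2. ∎

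**Theorem 5.4 (Faithful valuations).** Let $Z$ be an object of a model with $\Box\varepsilon_Z\ne\varepsilon_{\Box Z}$. Suppose that $(\Box Z)^n$ is a retract of an object $Y$ for every $n\ge1$. Then the valuation sending every atom to $Y$ is faithful. In particular, one may take $Y=(\Box Z)^{\mathbb N}$ whenever this power exists.

*Proof.* Suppose that $s\not\approx t$ have equal denotations under this valuation. By Lemma 2.4(1), we may take them closed. Apply Theorem 4.3(2) with a formal register.

Interpret $o$ by $Z$ and $O$ by $Y$. Interpret $\mathsf{in}$ by a section $(\Box Z)^{N+1}\to Y$, and the $\mathsf{out}_q$ by the components of its retraction. This validates (2), so soundness extends to the formal register. Since $[\![s^O]\!]=[\![t^O]\!]$, we obtain $[\![d_0]\!]=[\![d_1]\!]$. This contradicts the choice of $Z$. ∎

These results do not depend on presenting S4 in Kripke style.

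**Corollary 5.5.** Let $\mathcal F$ be the free model on a set of atoms, and let $\mathcal C$ be a non-idempotent model. Any two distinct parallel morphisms of $\mathcal F$ are distinguished by a structure-preserving functor $\mathcal F\to\mathcal C$.

*Proof.* Every morphism of $\mathcal F$ is denoted by a closed pure term. This is standard for the cartesian closed operations. The counit is denoted by $\lambda x.\,\mathsf{unbox}_0\,x$, the comultiplication by $\mathsf{dup}$, and $\Box f$ by $\lambda x.\,\mathsf{box}\,(f\,(\mathsf{unbox}_1\,x))$. The inverses of the product comparisons are denoted by the isomorphisms in Lemma 2.4.

By soundness, terms denoting distinct morphisms are inequivalent. Theorem 5.3 gives a valuation in $\mathcal C$ that distinguishes them, and this valuation extends to the required functor. ∎

### 5.4 Examples

Completeness can now be checked by comparing two morphisms.

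**Streams and finite sets.** Example 3.6 is complete for every nontrivial monoid. Taking $(\mathbb N,+)$ gives the stream comonad on sets, which has a faithful valuation by Theorem 5.4. Taking $\mathbb Z/2$ shows that *finite* sets are complete, with

$$
\Box X=X\times X,\qquad \varepsilon(a,b)=a,\qquad \delta(a,b)=((a,b),(b,a)).
$$

**Simply typed terms.** The preceding formulas define a model on every cartesian closed category. Applied to the free one, they translate S4 into the simply typed λ-calculus with products, replacing $\Box A$ by $A\times A$. This translation is faithful. Indeed, terms with βη-equal translations have equal denotations in finite sets under all valuations.

**Topological spaces.** Consider the path semantics of [9] in compactly generated Hausdorff spaces. The space $\Box X$ is the disjoint sum, over $x\in X$, of the spaces of paths $\alpha:[0,1]\to X$ with $\alpha(0)=x$. The structure maps are

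$$
\varepsilon\alpha=\alpha(1),\qquad \delta\alpha\,t\,t'=\alpha(tt').
$$

For $Z=[0,1]$, consider the element $F\,t\,t'=t(t')^2$ of $\Box\Box Z$. The map $\Box\varepsilon$ sends it to the path $t\mapsto t$, whereas $\varepsilon\Box$ sends it to $t\mapsto t^2$. The topological semantics is therefore complete, and the valuation $p\mapsto(\Box[0,1])^{\mathbb N}$ is faithful.

**Augmented simplicial sets.** Here $(\Box K)_n=K_{n+1}$, and the two maps to be compared are distinct face operators. Thus we also recover the completeness of the simplicial semantics proved in [9].

### 5.5 Comments on Product Preservation

Product preservation cannot be omitted from the classification. The models of Bierman and de Paiva [1] require only a lax monoidal comonad. On sets, $\Box X=\mathbb Z/k\times X$ is such a comonad, with the monoidal structure given by addition.

For $n\ge1$, consider the composite

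$$
\Box X\longrightarrow(\Box X)^n\longrightarrow\Box(X^n)\longrightarrow\Box X
$$

of the diagonal, the monoidal map and $\Box\pi_1$. It sends $(a,x)$ to $(na,x)$. It is therefore the identity for all $X$ exactly when $n\equiv1\pmod k$. Different values of $k$ give different sets of valid equations, so lax monoidal models have infinitely many theories.
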